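\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\mathcal{D}}
\newcommand{\Cech}{\mathcal{C}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\Inc}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[The Collapsing Theorem for Delaunay Bifiltrations]{A Short Proof of the Collapsing Theorem for Delaunay Bifiltrations}
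\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a function $\gamma\colon X\to\R$ on a point cloud $X\subset\R^d$ in general position, Alonso, Kerber, Lam, and Lesnick proved that the sublevel \v{C}ech and sublevel Delaunay-\v{C}ech bifiltrations both collapse, at every index, to the sublevel Delaunay bifiltration. All three are therefore topologically equivalent to the sublevel offset bifiltration. We give a short proof of these collapses from the definitions. It attaches a convex set to each simplex and deletes simplices in pairs, ordered by the lexicographic minima of their sets. The result is a single sequence of collapses $\Cech_a(\gamma)\searrow\DC_a(\gamma)\searrow\Del_a(\gamma)$. The proof uses no Lagrange multipliers, no discrete Morse theory, and no general position assumption, and it applies unchanged to $\R^m$-valued functions.
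\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Background and motivation.}
Let $X\subset\R^d$ be finite and let $\gamma\colon X\to\R$ be a function, such as a codensity estimate. The \emph{sublevel offset bifiltration} $\Off_\bullet(\gamma)$ records the shape of the data at all scales $r$ and all thresholds $s$: the space $\Off_{r,s}(\gamma)$ is the union of the closed $r$-balls around the points of $X^s=\{x\in X\mid\gamma(x)\le s\}$. Its nerve, the \emph{sublevel \v{C}ech bifiltration} $\Cech_\bullet(\gamma)$, has exponentially many simplices. Alonso, Kerber, Lam, and Lesnick~\cite{AKLL} found two sub-bifiltrations of polynomial size for fixed $d$, the \emph{sublevel Delaunay} and \emph{sublevel Delaunay-\v{C}ech bifiltrations} $\Del_\bullet(\gamma)\subset\DC_\bullet(\gamma)$. Their main theorem \cite[Theorem~3.3 and Corollary~3.4]{AKLL} says that for $X$ in general position and every index $a=(r,s)$ there are simplicial collapses
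\[
\Cech_a(\gamma)\searrow\Del_a(\gamma)\qquad\text{and}\qquad\DC_a(\gamma)\searrow\Del_a(\gamma),
\]
so that all four bifiltrations are topologically equivalent.

The proof in~\cite{AKLL} obtains the two collapses from two different filtrations. Its geometric input comes from Bauer and Edelsbrunner~\cite{BE}, namely their Lemmas 5.5--5.7 and the discrete gradient built in the proof of their Theorem~5.9. These rest in turn on an analysis of the Karush--Kuhn--Tucker conditions for smallest spheres, under a general position assumption.

\subparagraph{Contributions.}
We prove directly that, for every finite $X$,
\[
\Cech_a(\gamma)\searrow\DC_a(\gamma)\searrow\Del_a(\gamma).
\]
This contains both collapses of~\cite{AKLL}, and adds the collapse from $\Cech_a(\gamma)$ to $\DC_a(\gamma)$.

The idea is as follows. A simplex of $\DC_a(\gamma)$ comes with two points: the center $z$ of an empty sphere and the center $w$ of an enclosing $r$-ball. It lies in $\Del_a(\gamma)$ when one can take $z=w$. We relax both the emptiness of the sphere and the equation $z=w$ by a single tolerance $t$. Filtering $\Cech_a(\gamma)$ by the least feasible tolerance gives a filtration that starts at $\Del_a(\gamma)$ and passes through $\DC_a(\gamma)$. If the least tolerance of a simplex is positive, then some point $x\in X$ prevents $z$ from moving towards $w$. The constraints that $x$ would impose as a vertex hold strictly, so adding or removing the vertex $x$ does not change the optimum. This pairs off the simplices outside $\Del_a(\gamma)$.

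Besides compactness, the only outside fact used to construct the collapses is that a projection of a polyhedron is closed. As in~\cite{AKLL}, the nerve theorem is used once, to compare $\Cech_\bullet(\gamma)$ with $\Off_\bullet(\gamma)$.

\subparagraph{Related work.}
Alonso, Kerber, Lam, Lesnick, and Rathod~\cite{AKLLR} recently extended the construction to $\R^2$-valued functions, with a different proof based on mapping telescopes and the functorial nerve theorem. That argument gives topological equivalence rather than collapses. They expect the Morse-theoretic approach to extend to their setting as well; Remark~\ref{rem:extensions} supplies the collapses, for any number of functions. Natarajan, Chaplin, Brown, and Jimenez~\cite{NCBJ} adapt the method of~\cite{BE} to chromatic Delaunay complexes, which we do not treat.

Our proof draws on several earlier ideas. The closest work is the proof by Blaser and Brun~\cite[Section~4]{BB} that the ordinary Delaunay-\v{C}ech and \v{C}ech complexes are homotopy equivalent. They use pairs of centers, thicken the Voronoi cells without changing their nerve, and slide one center to the other, and we borrow all three devices. They conclude with the nerve theorem and do not obtain collapses. From~\cite{BE} we take the description of simplices by included and excluded points, and the plan of pairing simplices along a vertex that does not affect an optimum. Dismantling a nerve by sweeping its convex sets goes back to Wegner~\cite{Wegner}, and such sweeps are used to produce collapses in \cite{AL,CFS,JN}. Delaunay conditions with a tolerance are familiar from witness complexes~\cite{deSilva}. What we add is the convex set $W(\sigma)$ of Section~\ref{sec:proof}, which ties the thickening to the distance between the two centers. This places all three complexes in one filtration, and it provides the strict inequalities that make general position unnecessary.

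\subparagraph{Outline.}
Section~\ref{sec:inc} recalls the incremental Delaunay complex. Section~\ref{sec:bif} recalls the bifiltrations and states the theorem, Section~\ref{sec:proof} proves it, and Section~\ref{sec:conclusion} closes with a question. Appendix~\ref{app:size}, which the proof does not use, covers the size and time bounds of~\cite{AKLL}.

\section{The incremental Delaunay complex}\label{sec:inc}

Let $X\subset\R^d$ be any finite set, and fix a total order $<$ on $X$ along which $\gamma$ is non-decreasing. A \emph{simplex} is a non-empty subset of $X$. For a simplex $\sigma$, write $\sigma+x=\sigma\cup\{x\}$, $\sigma-x=\sigma\setminus\{x\}$, and
\[
E(\sigma)=\{e\in X\mid e<\max\sigma\}.
\]
Three properties of these sets are immediate:
\begin{enumerate}
\item[(E1)] if $\sigma\subset\tau$, then $E(\sigma)\subset E(\tau)$;
\item[(E2)] if $|\sigma|\ge2$ and $x\in E(\sigma)$, then $E(\sigma\pm x)=E(\sigma)$;
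\item[(E3)] if $\sigma\subset X^s$, then $E(\sigma)\subset X^s$.
\end{enumerate}

\begin{definition}[{\cite[Definition 2.1]{AKLL}}]
A \emph{witness} of $\sigma$ is a sphere that passes through all points of $\sigma-\max\sigma$, has $\max\sigma$ on or inside it, and has no point of $E(\sigma)$ strictly inside it. The simplices that have a witness form the \emph{incremental Delaunay complex} $\Inc(X)$. For $\sigma\in\Inc(X)$, let $\rho_\sigma$ be the infimum of the radii of its witnesses.
\end{definition}

We allow spheres of radius $0$. These can only witness vertices, which lie in $\Inc(X)$ and have $\rho_\sigma=0$ under either convention.

\subparagraph{Centers of witnesses.}
For $t\in\R$, define
\[
Z_t(\sigma)=\{z\in\R^d\mid \|z-y\|^2\le\|z-e\|^2+t\ \text{ for all }y\in\sigma,\ e\in E(\sigma)\}.
\]
The terms $\|z\|^2$ cancel, so these inequalities are affine in $(t,z)$. Since $\sigma-\max\sigma\subset E(\sigma)$, the sphere with center $z$ and radius $R$ witnesses $\sigma$ if and only if $\|z-y\|\le R\le\|z-e\|$ for all $y\in\sigma$ and $e\in E(\sigma)$, with no upper bound on $R$ when $E(\sigma)=\varnothing$. Hence
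\begin{equation}\label{eq:centers}
\sigma\in\Inc(X)\iff Z_0(\sigma)\ne\varnothing,\qquad\text{and then}\qquad
\rho_\sigma=\min_{z\in Z_0(\sigma)}\,\max_{y\in\sigma}\|z-y\|.
\end{equation}
The minimum is attained because $Z_0(\sigma)$ is closed.

\section{Sublevel bifiltrations}\label{sec:bif}

\subparagraph{The three simplicial bifiltrations.}
Let $a=(r,s)\in[0,\infty)\times\R$, and let
\[
B_r(\sigma)=\{w\in\R^d\mid\|w-y\|\le r\text{ for all }y\in\sigma\}
\]
be the set of centers of $r$-balls enclosing $\sigma$. Following~\cite{AKLL}, $\Cech_a(\gamma)$ consists of the simplices $\sigma\subset X^s$ that fit in a closed $r$-ball, $\DC_a(\gamma)=\Cech_a(\gamma)\cap\Inc(X)$, and $\Del_a(\gamma)$ consists of the simplices $\sigma\subset X^s$ of $\Inc(X)$ with $\rho_\sigma\le r$. By~\eqref{eq:centers}, a simplex $\sigma\subset X^s$ satisfies
\begin{equation}\label{eq:three}
\begin{aligned}
\sigma\in\Cech_a(\gamma)&\iff B_r(\sigma)\ne\varnothing,\\
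\sigma\in\DC_a(\gamma)&\iff B_r(\sigma)\ne\varnothing\text{ and }Z_0(\sigma)\ne\varnothing,\\
\sigma\in\Del_a(\gamma)&\iff B_r(\sigma)\cap Z_0(\sigma)\ne\varnothing.
\end{aligned}
\end{equation}
By (E1), each of these conditions passes to faces.

\subparagraph{Collapses and topological equivalence.}
If $\beta$ is the only simplex of a complex $K$ that properly contains the simplex $\alpha$, then deleting $\alpha$ and $\beta$ is an \emph{elementary collapse}. We write $K\searrow L$ if a sequence of elementary collapses leads from $K$ to $L$; the inclusion of $L$ in $K$ is then a homotopy equivalence. Two bifiltrations are \emph{topologically equivalent} if they are joined by a zigzag of natural transformations whose components are all homotopy equivalences.

The functorial nerve theorem~\cite[Theorem~3.9]{BKRR} gives the following. Suppose that for each $a$ in a poset we have a finite family $(U_{a,i})_{i\in I_a}$ of closed convex subsets of $\R^d$, with $I_a\subset I_b$ and $U_{a,i}\subset U_{b,i}$ whenever $a\le b$. Then the diagram of nerves is topologically equivalent to the diagram of unions. In particular, $\Cech_\bullet(\gamma)$ is topologically equivalent to $\Off_\bullet(\gamma)$.

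\begin{theorem}\label{thm:main}
For every finite $X\subset\R^d$, every $\gamma\colon X\to\R$, and every $a\in[0,\infty)\times\R$,
\[
\Cech_a(\gamma)\searrow\DC_a(\gamma)\searrow\Del_a(\gamma).
\]
\end{theorem}

Since inclusions of bifiltrations are natural transformations, we get:

\begin{corollary}\label{cor:main}
The inclusions $\Del_\bullet(\gamma)\hookrightarrow\DC_\bullet(\gamma)\hookrightarrow\Cech_\bullet(\gamma)$ are homotopy equivalences at every index, and all three bifiltrations are topologically equivalent to $\Off_\bullet(\gamma)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $a=(r,s)$ and abbreviate the three complexes to $\Cech$, $\DC$, and $\Del$.

\subparagraph{One filtration for the three complexes.}
For each simplex $\sigma$, the set $\{t\mid Z_t(\sigma)\ne\varnothing\}$ is a projection of a polyhedron, so it is closed. As there are finitely many simplices, we can choose $\varepsilon>0$ such that
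\[
Z_0(\sigma)=\varnothing\implies Z_\varepsilon(\sigma)=\varnothing\qquad\text{for all }\sigma.
\]
Next choose $M>0$ so large that every $\sigma\in\DC$ has points $z\in Z_0(\sigma)$ and $w\in B_r(\sigma)$ with $\|z-w\|\le M\varepsilon$.

For $\sigma\in\Cech$, define
\[
W(\sigma)=\{(t,z,w)\in\R\times\R^d\times\R^d\mid z\in Z_t(\sigma),\ \ w\in B_r(\sigma),\ \ \|z-w\|\le Mt\}.
\]
This set is closed and convex, and $t\ge0$ on it. It is non-empty, since we may take $z=w\in B_r(\sigma)$ and $t$ large. Its intersection with each half-space $\{t\le c\}$ is compact. Minimizing one coordinate after another, we see that $W(\sigma)$ has a least point $p(\sigma)$ in the lexicographic order $\preceq$ on $\R^{1+2d}$. The first coordinate of $p(\sigma)$, denoted $t(\sigma)$, is the minimum of $t$ on $W(\sigma)$.

\begin{lemma}\label{lem:levels}
$\Del=\{\sigma\in\Cech\mid t(\sigma)=0\}$ and $\DC=\{\sigma\in\Cech\mid t(\sigma)\le\varepsilon\}$.
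\end{lemma}

\begin{proof}
We use~\eqref{eq:three}. A point $(0,z,w)$ lies in $W(\sigma)$ exactly when $z=w\in B_r(\sigma)\cap Z_0(\sigma)$, which gives the first equality. If $\sigma\in\DC$, then $W(\sigma)$ contains a point $(\varepsilon,z,w)$ by the choice of $M$. Conversely, if $t(\sigma)\le\varepsilon$, then $Z_\varepsilon(\sigma)\supset Z_{t(\sigma)}(\sigma)\ne\varnothing$, so $Z_0(\sigma)\ne\varnothing$ by the choice of $\varepsilon$.
\end{proof}

\subparagraph{Pairing the simplices.}
Let $\sigma\in\Cech\setminus\Del$ and write $p(\sigma)=(t,z,w)$, so that $t>0$. A \emph{pivot} of $\sigma$ is a point $x\in E(\sigma)$ such that
\[
\|w-x\|<r\qquad\text{and}\qquad\|z-x\|\le\|z-e\|\ \text{ for all }e\in E(\sigma).
\]
The set of pivots depends only on $p(\sigma)$ and $E(\sigma)$.

\begin{lemma}\label{lem:pivot}
Every $\sigma\in\Cech\setminus\Del$ has a pivot. For each pivot $x$, the sets $\sigma\pm x$ belong to $\Cech\setminus\Del$ and satisfy $E(\sigma\pm x)=E(\sigma)$ and $p(\sigma\pm x)=p(\sigma)$.
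\end{lemma}

\begin{proof}
Move in a straight line from $p=p(\sigma)=(t,z,w)$ to $q=(0,w,w)$. The first coordinate decreases, so we leave $W(\sigma)$ immediately. The last two conditions defining $W(\sigma)$ hold at $p$ and at $q$, hence along the whole segment. So one of the finitely many affine inequalities in the first condition is tight at $p$ and fails at $q$. That is, there are $y\in\sigma$ and $x\in E(\sigma)$ with
\[
\|z-y\|^2=\|z-x\|^2+t\qquad\text{and}\qquad\|w-y\|^2>\|w-x\|^2.
\]
The equality gives $\|z-x\|^2=\|z-y\|^2-t\le\|z-e\|^2$ for all $e\in E(\sigma)$. The inequality gives $\|w-x\|<\|w-y\|\le r$. Thus $x$ is a pivot.

Now let $x$ be any pivot. Every vertex $\{v\}$ of $\Cech$ lies in $\Del$, as $(0,v,v)\in W(\{v\})$, so $|\sigma|\ge2$. Hence $\sigma-x\in\Cech$. Also $\sigma+x\in\Cech$, by (E3) and because $w\in B_r(\sigma+x)$. By (E2), $E(\sigma\pm x)=E(\sigma)$. Therefore
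\[
W(\sigma+x)\subset W(\sigma)\subset W(\sigma-x),
\]
and $W(\sigma+x)$ consists of the points $(t',z',w')\in W(\sigma-x)$ with
\[
\|w'-x\|\le r\qquad\text{and}\qquad\|z'-x\|^2\le\|z'-e\|^2+t'\ \text{ for all }e\in E(\sigma).
\]
All these inequalities are strict at $p$, because $x$ is a pivot and $t>0$. So the three convex sets agree in a neighborhood of $p$, and in particular they all contain $p$. Suppose that one of them contained a point $p'\prec p$. For small $\lambda>0$, the point $p+\lambda(p'-p)\prec p$ would lie in that set and in the neighborhood, and hence in $W(\sigma)$, contradicting the minimality of $p$. Thus $p(\sigma\pm x)=p$. Since $t>0$, Lemma~\ref{lem:levels} gives $\sigma\pm x\notin\Del$.
\end{proof}

\subparagraph{From the pairs to the collapses.}
It remains to put the pairs in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\sigma\in\Cech\setminus\Del$, let $x_\sigma$ be the first pivot of $\sigma$ in the order on $X$. By Lemma~\ref{lem:pivot}, the simplices $\sigma\pm x_\sigma$ have the same pivots as $\sigma$, so the pairs $\{\sigma-x_\sigma,\sigma+x_\sigma\}$ partition $\Cech\setminus\Del$. The two members of a pair have the same \emph{key}
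\[
\kappa(\sigma)=\bigl(p(\sigma),\ |E(\sigma)|,\ |\sigma+x_\sigma|\bigr).
\]
We compare keys lexicographically.

Let $\sigma\in\Cech\setminus\Del$ and $\sigma\subset\tau\in\Cech$; then $\tau\notin\Del$ too. We claim that either $\kappa(\tau)>\kappa(\sigma)$, or $\tau$ lies in the same pair as $\sigma$. By (E1) we have $E(\sigma)\subset E(\tau)$, so $W(\tau)\subset W(\sigma)$ and $p(\sigma)\preceq p(\tau)$. The claim follows unless $p(\sigma)=p(\tau)$ and $E(\sigma)=E(\tau)$. In that case $x_\sigma=x_\tau$, so $\sigma+x_\sigma\subset\tau+x_\tau$. If this inclusion is strict, then $\kappa(\tau)>\kappa(\sigma)$. If not, then $\sigma$ and $\tau$ lie in the same pair.

Now delete the pairs from $\Cech$ one at a time, from the largest key to the smallest, breaking ties arbitrarily. When a pair $\alpha\subset\beta$ is reached, the claim shows that $\beta$ is the only remaining simplex properly containing $\alpha$. So each deletion is an elementary collapse. The leading entry of $\kappa(\sigma)$ is $t(\sigma)$, so the pairs with $t(\sigma)>\varepsilon$ are deleted first. By Lemma~\ref{lem:levels}, what is left at that moment is $\DC$, and what is left at the end is $\Del$.
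\end{proof}

\begin{remark}\label{rem:extensions}
The proof uses only~\eqref{eq:three} and (E1)--(E3). It therefore applies to any rule $E$ with these three properties, if we take~\eqref{eq:three} as the definition of the complexes.
\begin{enumerate}
\item[(i)] Take $\gamma$ constant and $E(\sigma)=X$. Then $Z_0(\sigma)$ is the intersection of the Voronoi cells of the points of $\sigma$. We recover the collapses of~\cite{BE} from the \v{C}ech complex to the Delaunay-\v{C}ech complex to the Delaunay complex, now without general position. Here the Delaunay triangulation is understood as the nerve of the Voronoi cells.
\item[(ii)] Let $\gamma\colon X\to\R^m$, and for $s\in\R^m$ define $X^s$ by the coordinatewise order. For each $i$, choose a total order $<_i$ on $X$ along which $\gamma_i$ is non-decreasing, and put
\[
E(\sigma)=\{e\in X\mid e<_i\max\nolimits_i\sigma\text{ for }i=1,\dots,m\}.
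\]
Properties (E1) and (E3) are clear. Property (E2) holds because adding or removing a point of $E(\sigma)$ changes none of the $m$ maxima. So Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for the resulting $(m+1)$-parameter filtrations. For $m=2$ these are the trifiltrations of~\cite{AKLLR}.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

At each index, the sublevel Delaunay, Delaunay-\v{C}ech, and \v{C}ech complexes are three sublevel sets of one function $t$, and one pairing collapses each of them to the next smaller one. Our pairing depends on the radius $r$. This costs nothing in Theorem~\ref{thm:main} or Corollary~\ref{cor:main}, where the maps between the bifiltrations are inclusions. In the 1-parameter generic setting, however, the finer analysis of~\cite{BE} gives one gradient for all radii, and continues the collapse to the Wrap complex. We do not know whether an equally short argument yields these refinements.

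\appendix

\section{Size and computation of $\Inc(X)$}\label{app:size}

For completeness, we derive the bounds that accompany the collapsing theorem in~\cite{AKLL}. We claim no novelty here. The count is the standard one for incremental constructions, which \cite{AKLL} mentions as an alternative to counting flips, and the interpolation of spheres also appears in \cite[Section~4]{AKLLR}. In this appendix, $d$ is constant and $X=\{x_1<\dots<x_n\}$ is in general position: each non-empty subset of at most $d+1$ points is affinely independent, and its smallest circumsphere passes through no other point of $X$.

\begin{proposition}[\cite{AKLL}]
The complex $\Inc(X)$ has $O(n^{\lceil(d+1)/2\rceil})$ simplices and can be computed in time $O(n^{\lceil d/2\rceil+1})$.
\end{proposition}

\begin{proof}
Let $T_k$ be the Delaunay triangulation of $X_k=\{x_1,\dots,x_k\}$, and let $T=\bigcup_kT_k$. We claim that
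\begin{equation}\label{eq:history}
\Inc(X)=T\cup\{\tau+x_k\mid 2\le k\le n,\ \tau\in T_{k-1}\setminus T_k\}.
\end{equation}
An $X_k$-empty circumsphere of $\sigma\in T_k$ is a witness of $\sigma$. If $\tau\in T_{k-1}\setminus T_k$, then an $X_{k-1}$-empty circumsphere of $\tau$ has $x_k$ inside, so it witnesses $\tau+x_k$. Conversely, let $\sigma\in\Inc(X)$ have at least two vertices, and put $x_k=\max\sigma$ and $\tau=\sigma-x_k$. A witness of $\sigma$ is an $X_{k-1}$-empty circumsphere of $\tau$ with $x_k$ on or inside it, so $\tau\in T_{k-1}$. If also $\tau\in T_k$, then $\tau$ has such a circumsphere with $x_k$ on or outside it. The centers of the $X_{k-1}$-empty circumspheres of $\tau$ form a convex set, so by continuity one of these spheres passes through $x_k$, and $\sigma\in T_k$. This proves~\eqref{eq:history}.

A simplex leaves the triangulation at most once, so $|\Inc(X)|\le2|T|$. The simplices of $T$ with maximum $x_k$ lie in $T_k$, and are dual to distinct faces of the Voronoi cell of $x_k$ in $X_k$. By the upper bound theorem~\cite{McMullen}, an intersection of at most $n$ half-spaces in $\R^d$ has $O(n^{\lfloor d/2\rfloor})$ faces. Hence $|T|=O(n^{\lfloor d/2\rfloor+1})=O(n^{\lceil(d+1)/2\rceil})$.

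Finally, the Bowyer--Watson algorithm~\cite{Bowyer,Watson} passes from $T_{k-1}$ to $T_k$, and finds the simplices created and destroyed, in time $O(|T_{k-1}|+|T_k|)=O(n^{\lceil d/2\rceil})$ if it simply scans all of $T_{k-1}$. By~\eqref{eq:history}, the $n$ insertions list $\Inc(X)$.
\end{proof}

\end{document}
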